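# A recoloring method for simple hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the Erdős–Lovász problem on colorings of simple hypergraphs. A hypergraph is *simple* if any two of its edges share at most one vertex. We prove that for every $r\ge 2$, every simple $n$-uniform hypergraph with maximum edge degree at most $(1-o(1))\,r^{n-1}n\ln n$ is $r$-colorable. This improves the bound of Kozik and Shabanov by a factor of order $\ln n$. For fixed $r$ we also solve the non-uniform problem for simple hypergraphs up to a polynomial factor.

## 1. Introduction and related work

A hypergraph $H=(V,E)$ is *$r$-colorable* if $V$ can be colored with $r$ colors so that no edge is monochromatic. The *degree of an edge* is the number of other edges that meet it. A *cycle of length $s\ge2$* consists of distinct edges $e_1,\dots,e_s$ and distinct vertices $v_1,\dots,v_s$ with $v_j\in e_j\cap e_{j+1}$, where $e_{s+1}=e_1$. All hypergraphs are finite.

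In 1975, Erdős and Lovász [10] showed that an $n$-uniform hypergraph with maximum edge degree at most $r^{n-1}/4$ is $r$-colorable. In the same paper they began the study of the simple case. Let $d^*(n,r)$ be the least possible maximum edge degree of a simple $n$-uniform hypergraph that is not $r$-colorable.

In 1990, Szabó [23] found that simplicity allows a gain of $n^{1-o(1)}$ in the vertex degree when $r=2$. Kostochka and Kumbhat [13] proved $d^*(n,r)\ge n^{1-o(1)}r^{n-1}$ for every fixed $r$, and further progress was made by Kozik [15]. In 2016, Kozik and Shabanov [16] obtained
$$d^*(n,r)\ge c\,n\,r^{n-1}\tag{1}$$
with an absolute constant $c>0$. Akhmejanova and Shabanov [3] extended this to hypergraphs with bounded edge intersections. In the other direction, a construction of Kostochka and Rödl [14] gives
$$d^*(n,r)\le n^2r^{n-1}\ln r.\tag{2}$$

The bound (1) is where arguments with chains of edges stop. Beyond it, recoloring a vertex creates more than one new monochromatic edge on average. For fixed $n$ and $r\to\infty$, Frieze and Mubayi [11] gained a factor of order $\ln r$; see Dhawan, Methuku and Vo [7] for recent work in that range. For fixed $r$ and $n\to\infty$, it has remained open, as far as we know, whether (1) has the right order.

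Erdős and Lovász also considered non-uniform hypergraphs, measured by
$$q(H)=\sum_{e\in E}r^{1-|e|}.$$
Suppose that all edges have size at least $n$ and that $H$ is not 2-colorable. Beck [4] proved that $q(H)$ tends to infinity with $n$, and Duraj, Gutowski and Kozik [9] proved $q(H)\ge c\ln n$; see [21] for a recent account. Let $q^*(n,r)$ be the infimum of $q(H)$ over simple hypergraphs that are not $r$-colorable and have all edges of size at least $n$. The best lower bound we know of is due to Shabanov [22], and an upper bound follows from a construction in [10]:
$$c\sqrt n\le q^*(n,r)\le 1600\,n^4r^{n+3}.\tag{3}$$

## 2. Our results

Our main theorem shows that (1) does not have the right order for any $r$.

**Theorem 1.** *For every $\varepsilon>0$ there is $n_0$ such that for all $n\ge n_0$ and all $r\ge2$,*
$$d^*(n,r)>(1-\varepsilon)\,r^{n-1}n\ln n .$$

**Corollary 1.** *For the same $n$ and $r$, every simple $n$-uniform hypergraph with maximum vertex degree at most $(1-\varepsilon)r^{n-1}\ln n$ is $r$-colorable.*

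For $r=2$ the constant has a natural meaning. Achlioptas and Coja-Oghlan [1] showed that the set of 2-colorings of a random $n$-uniform hypergraph shatters above average degree $(1+o(1))2^{n-1}\ln n$. Corollary 1 reaches this threshold for every simple hypergraph.

We also replace the lower bound in (3) by an exponential one.

**Theorem 2.** *For all sufficiently large $n$ and all $r\ge2$,*
$$q^*(n,r)\ge\tfrac15\,r^{n-3}\ln^2 n .$$

Hence $q^*(n,r)=r^{n+O(\ln n)}$. In the uniform case, a simple hypergraph that is not $r$-colorable has at least $\frac15r^{2n-4}\ln^2n$ edges.

We do not determine the order of $d^*(n,r)$. For fixed $r$, a factor of order $n/\ln n$ remains between Theorem 1 and (2). Our proofs use simplicity and give nothing for general hypergraphs.

### 2.1. Methods

We start from the chain method of Pluhár [18] and Cherkashin and Kozik [5]; our first step resembles the form used by Akhmejanova and Balogh [2]. Vertices receive random weights. A weight in a long interval fixes the color, and a weight in a short interval leaves a choice between two consecutive colors. A failure is then traced along a chain of conflicting edges.

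At our degrees such chains cannot be avoided, so we forbid only short closed chains. The remaining structure is locally a tree. If the vertex degrees are $Kr^{n-1}$, then with probability about $e^{-K}$ a vertex can be recolored without starting a chain. For $K<(1-\varepsilon)\ln n$ a typical edge has many such vertices. We recolor them at almost equal rates in both directions, so the coloring stays locally almost uniform and their supply does not run out.

Several ingredients come from elsewhere. Random recoloring goes back to [4, 19], and the rarity of cycles in simple hypergraphs is used in [16, 23]. The passage to large girth by sampling is in the spirit of [8, 11]. Coja-Oghlan [6] used variables that can be flipped harmlessly to gain a logarithm for random satisfiability. Equalizing coins are standard in the semi-random method [17]. The induction in Section 5 is Rosenfeld's counting argument [20], combined with fractional witnesses as in Harris and Srinivasan [12].

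Section 3 presents the algorithm and Section 4 analyzes it. Section 5 contains the calculations for its first step. Theorems 1 and 2 are deduced in Sections 6 and 7.

## 3. The coloring algorithm

Both theorems follow from one statement. Put $K(v)=\sum_{e\ni v}r^{1-|e|}$.

**Proposition 1.** *Let $0<\varepsilon<1/4$, $n\ge n_0(\varepsilon)$ and $r\ge2$. Let $H$ be a simple hypergraph with all edges of size at least $n$. Call a vertex $v$* light *if $K(v)\le(1-3\varepsilon)\ln n$. Suppose that every edge contains at least $\varepsilon n$ light vertices, and that*
$$\sum_{e\ni v}r^{1-|e|}\,1.1^{|e|-n}\le n^2\quad\text{for every }v.\tag{4}$$
*Then $H$ is $r$-colorable.*

In Sections 3–5 we assume these hypotheses. All estimates hold for $n\ge n_0(\varepsilon)$, uniformly in $r$. Set
$$p=n^{-\varepsilon},\qquad k=40pn,\qquad \ell=\frac{\varepsilon pn}{4},\qquad \gamma=n^{2\varepsilon-1},$$
$$L=\lceil\ln n\rceil,\qquad M=L^6,\qquad \alpha=\frac1{kL^4},\qquad \theta=\frac{M\alpha}2=\frac{L^2}{2k}.$$
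Note that $M\alpha<\gamma$.

**Step 1: lists.** Split $[0,1)$ into consecutive intervals $\Delta_1,\delta_1,\dots,\Delta_r,\delta_r$ with $|\Delta_i|=(1-4p)/r$ and $|\delta_i|=4p/r$. Give the vertices independent uniform weights $\sigma(v)\in[0,1)$.

A light vertex with weight in $\delta_i$ is *undecided* and gets the list $\{i,i+1\}$, with colors taken modulo $r$. It is *ordinary* if its weight lies in the first quarter of $\delta_i$, and *reserve* otherwise. Every other vertex with weight in $\Delta_i\cup\delta_i$ is *fixed* and gets the list $\{i\}$.

An edge $e$ *survives in color $i$* if $i$ belongs to the lists of all its vertices. The set $C$ of its undecided vertices is then a *clause of color $i$*. Write $\operatorname{ord}(S)$ for the number of ordinary vertices in a set $S$. The weights are *clean* if the following hold.

* **(C1)** Every surviving edge has at most $2n$ vertices, at most $k$ undecided vertices, and at least $\ell$ reserve vertices.
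* **(C2)** The surviving edges contain no cycle of length at most $5M$.
* **(C3)** For every undecided $v$ and every color $i$ in its list, the clauses of color $i$ containing $v$ satisfy
$$\sum_C2^{1-|C|}\le(1-3\varepsilon)\ln n+1,\qquad \sum_C2^{1-|C|}(1-\theta)^{\operatorname{ord}(C\setminus v)}\le2n^{-3}.$$

**Lemma 1.** *Clean weights exist.*

This is proved in Section 5. Fix clean weights from now on. Since $k<n$, every surviving edge has a fixed vertex, so it gives exactly one clause. Thus the clauses also contain no cycle of length at most $5M$. Until the end of Section 4, "vertex" means an undecided vertex.

Suppose the vertices are colored from their lists. A vertex $v\in C$ *agrees* with $C$ if it has the color of $C$. Otherwise it is a *guard* of $C$. A clause with no guard is *violated*. We need a coloring with no violated clause. To *recolor* a vertex is to give it the other color in its list.

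**Step 2: the sweep.** Every vertex chooses a uniform initial color from its list. Every ordinary vertex also chooses a uniform round $t(v)\in\{1,\dots,M\}$ and a uniform coin $\tau(v)\in[0,1]$. These independent choices are the *data* of the vertices. For $t=1,\dots,M$, round $t$ runs as follows.

1. An ordinary vertex $v$ with $t(v)=t$ is *free* if it is not the only guard of any clause.
2. A free vertex $v$ with initial color $c$ is *active* if $\tau(v)\le M\alpha/\gamma_t(v,c)$. Here $\gamma_t(v,c)$ is the probability that $v$ is free, given that $t(v)=t$ and that its initial color is $c$.
3. An active vertex is recolored, unless it is a guard of a clause all of whose guards are active. These recolorings are simultaneous.

The numbers $\gamma_t(v,c)$ are deterministic and are defined round by round. Lemma 4 will show that they are at least $\gamma$.

**Step 3: the repair.** The following notions concern reserve vertices only, and refer to the coloring after the sweep.

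* $Y_1$ is the set of reserve vertices that lie in a violated clause.
* $Y_2$ is the set of reserve vertices that agree with a clause all of whose guards lie in $Y_1$. In particular, $Y_1\subseteq Y_2$.
* A reserve vertex $v$ is *safe* if every clause guarded by $v$ has another guard outside $Y_2$.
* A reserve vertex $v$ is *good* if every clause guarded by $v$ has another guard outside $Y_1$, or contains a safe vertex that agrees with it.

Recolor every vertex that is a good vertex of $Y_1$ or a safe vertex of $Y_2$.

## 4. Analysis of the algorithm

### 4.1. Stuck clause

By the third rule of the sweep, a clause that has guards never loses all of them in one round. So a clause that is violated after the sweep was violated throughout the sweep. Call such a clause *stuck* if it contains no good vertex.

**Claim 1.** *If no clause is stuck, the algorithm produces a proper coloring of $H$.*

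*Proof.* A clause violated after the sweep contains a good vertex. This vertex lies in $Y_1$, so it is recolored and becomes a guard.

Now let $C$ have guards after the sweep, and suppose that Step 3 recolors all of them. They all lie in $Y_2$, so none of them is safe. Hence they are all good and lie in $Y_1$. By the definition of a good vertex, some safe vertex agrees with $C$. That vertex lies in $Y_2$, so it is recolored and becomes a guard of $C$. ∎

### 4.2. Deleting a clause

The *run without $C$* is the execution of Steps 2 and 3 with the clause $C$ deleted, using the same data and the same numbers $\gamma_t(v,c)$. For $u\in C$, let $R(u,C)$ be the *record* of $u$ in this run. It lists the colors and the activity of $u$ during the sweep, and states whether $u$ is in $Y_1$, in $Y_2$, safe or good. In a record, "agrees" and "guard" still refer to the color of $C$.

**Lemma 2.** *(a) For each clause $C$, the records $R(u,C)$, $u\in C$, are independent.*

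*(b) For each vertex $v$, the data of $v$ and the records $R(u,C)$ with $v\in C$ and $u\in C\setminus v$ are mutually independent. These records do not change if a second clause through $v$ is also deleted.*

*Proof.* Measure distance by the number of clauses in a path. A round of the sweep looks to distance 2, and the definitions in Step 3 look to distance at most 4. So $R(u,C)$ is determined by the ball of radius $2M+4$ around $u$ in the hypergraph of clauses other than $C$.

There is no cycle of length at most $2(2M+4)+2\le5M$. Therefore the balls in (a) are pairwise disjoint. The balls in (b) are also pairwise disjoint, avoid $v$, and use no clause through $v$. ∎

**Lemma 3.** *Consider the full run or a run without one clause, and let $C$ be a clause present in it.*

*(a) Suppose that an ordinary vertex $v$ with $t(v)=t$ is initially a guard of $C$. Then deleting $C$ changes neither the coloring at the start of round $t$, nor the activity in round $t$ of the vertices of $C\setminus v$.*

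*(b) Suppose that after the sweep $C$ is violated or has a reserve guard. Then deleting $C$ does not change the sweep. It does not change whether a guard of $C$ lies in $Y_1$ or in $Y_2$. Nor does it change whether a vertex agreeing with $C$ is safe or good.*

*Proof.* A clause has no effect on a round if it has no guard, or if it has a guard that is not processed in that round. In (a) this applies to all rounds before $t$. In round $t$, no vertex other than $v$ can be the only guard of $C$. This proves (a). In (b) the same observation applies to all rounds.

For the rest of (b), follow the definitions in Step 3. Membership in $Y_1$ or $Y_2$ is asked about a guard of the current clause, and it refers to clauses with which that vertex agrees. Being safe or good is asked about a vertex agreeing with the current clause, and it refers to clauses guarded by that vertex. So each step passes to a different clause, and then to a different vertex of that clause. The resulting paths have at most four clauses, and by (C2) they do not return to $C$. ∎

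### 4.3. The sweep

Put
$$\eta=\frac6{L^3},\qquad \beta=\frac{1+2\eta M\alpha}2=\frac12\Bigl(1+\frac{12}{kL}\Bigr).$$
By (C1), every clause satisfies $\beta^{|C|-1}\le e^{12/L}2^{1-|C|}\le2^{2-\ell}$. Hence by (C3), the clauses of a given color through a given vertex satisfy $\sum_C\beta^{|C|-1}\le(1-3\varepsilon+o(1))\ln n$. In particular,
$$\sum_C\beta^{|C|-1}\le L,\qquad \prod_C\bigl(1-\beta^{|C|-1}\bigr)\ge\gamma.\tag{5}$$

**Lemma 4.** *Let $1\le t\le M$, let $v$ be ordinary, and let $c$ be a color in its list. Then $\gamma_t(v,c)\ge\gamma$. Moreover, in the run without any clause $C_0\ni v$, given that the initial color of $v$ is $c$,*
$$\mathbb P(v\text{ is active in round }t)\le(1+\eta)\alpha,\qquad \mathbb P(v\text{ is recolored in round }t)\ge(1-\eta)\alpha .$$

*Proof.* We use induction on $t$. Suppose the lemma holds for rounds $1,\dots,s$. Then for every clause $C$ and every $u\in C$, in the run without $C$,
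$$\mathbb P(u\text{ agrees with }C\text{ after }s\text{ rounds})\le\beta.\tag{6}$$
Indeed, for a reserve vertex this probability is $1/2$. For an ordinary vertex it is at most $\frac12\bigl(1-s(1-\eta)\alpha\bigr)+\frac12s(1+\eta)\alpha\le\beta$.

Now let $t=s+1$. Condition on $t(v)=t$ and on the initial color $c$. Let $\mathcal S$ be the set of clauses initially guarded by $v$. For $C\in\mathcal S$, let $f_C$ be the probability that, in the run without $C$, all vertices of $C\setminus v$ agree with $C$ at the start of round $t$. By Lemma 2 and (6), $f_C\le\beta^{|C|-1}$. By Lemmas 3(a) and 2(b), and by (5),
$$\gamma_t(v,c)=\prod_{C\in\mathcal S}(1-f_C)\ge\gamma .$$
In the run without $C_0$, the probability that $v$ is free is the same product over $\mathcal S\setminus\{C_0\}$. The event $t(v)=t$ has probability $1/M$, and the coin succeeds with probability $M\alpha/\gamma_t(v,c)$. So, given only the initial color, $v$ is active in round $t$ with probability at most $\alpha/(1-2^{2-\ell})\le(1+\eta)\alpha$. This proves the first inequality for all $v$, $c$ and $C_0$.

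Next, let $g_C$ be the probability that, in round $t$ of the run without $C$, every vertex of $C\setminus v$ either agrees with $C$ or is an active guard. By the first inequality, each vertex is an active guard with probability at most $\alpha$. Hence
$$g_C-f_C\le(\beta+\alpha)^{|C|-1}-\beta^{|C|-1}\le(e^{2\alpha k}-1)\beta^{|C|-1}\le3L^{-4}\beta^{|C|-1}.$$
By Lemmas 3(a) and 2(b), $v$ is recolored exactly when its coin succeeds and none of these independent events occurs for $C\in\mathcal S\setminus\{C_0\}$. So, given only the initial color, it is recolored in round $t$ with probability at least
$$\alpha\prod_{C\in\mathcal S}\frac{1-g_C}{1-f_C}\ge\alpha\Bigl(1-2\sum_{C\in\mathcal S}(g_C-f_C)\Bigr)\ge(1-\eta)\alpha,$$
where the last step uses (5). ∎

In particular, (6) holds at the end of the sweep.

### 4.4. The repair

**Lemma 5.** *Let $v$ be a reserve vertex of a clause $C_0$. In the run without $C_0$, given either initial color of $v$:*

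* *(a) $\mathbb P(v\in Y_1)\le2n^{-3}$;*
* *(b) $\mathbb P(v\in Y_2)\le n^{-2}$;*
* *(c) $\mathbb P(v\text{ is safe})\ge\gamma$;*
* *(d) $\mathbb P(v\text{ is not good})\le\exp(-n^{\varepsilon/2})$.*

*Proof.* We prove the statements in order, each for all $v$ and $C_0$. Every event considered below concerns a clause $C\ne C_0$ through $v$ that is violated or has a reserve guard. By Lemmas 3(b) and 2(b), the relevant properties of the vertices $u\in C\setminus v$ can then be read from the independent records $R(u,C)$.

(a) If $C$ is violated after the sweep, every $u\in C\setminus v$ agrees with $C$ initially and is never recolored. For a reserve vertex this has probability $1/2$. For an ordinary vertex, by Lemma 4, it has probability at most $\frac12(1-(1-\eta)M\alpha)\le\frac12(1-\theta)$. Now sum over $C$ and use the second inequality in (C3).

(b) If $v\in Y_2\setminus Y_1$, then $v$ agrees with a clause $C$ whose guards form a nonempty subset of $Y_1$. By (a), each $u\in C\setminus v$ is a guard in $Y_1$ with probability at most $n^{-3}$. By (6), the probability for a given $C$ is at most
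$$(\beta+n^{-3})^{|C|-1}-\beta^{|C|-1}\le3kn^{-3}\beta^{|C|-1}.$$
By (5), $\mathbb P(v\in Y_2)\le(2+3kL)n^{-3}\le n^{-2}$.

(c) The vertex $v$ is safe unless, for some clause $C$ guarded by $v$, every $u\in C\setminus v$ agrees with $C$ or is a guard in $Y_2$. For an ordinary $u$ this has probability at most $\beta$. For a reserve $u$ it has probability at most $\frac12+n^{-2}\le\beta$. The events for different $C$ are independent, so (5) gives the result.

(d) If $v$ is not good, it guards a clause $C$ in which every other guard lies in $Y_1$ and no agreeing vertex is safe. An ordinary $u\in C\setminus v$ must then agree with $C$, which has probability at most $\beta$. By (a) and (c), a reserve $u$ meets the requirement with probability at most $\frac12(1-\gamma)+n^{-3}\le\beta e^{-\gamma/2}$. There are at least $\ell-1$ reserve vertices in $C\setminus v$, and $\gamma\ell=\varepsilon n^{\varepsilon}/4$. By (5),
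$$\mathbb P(v\text{ is not good})\le Le^{-\gamma(\ell-1)/2}\le\exp(-n^{\varepsilon/2}).\qquad∎$$

If $C$ is stuck, then by Lemma 3(b) none of its reserve vertices is good in the run without $C$. So Lemmas 2(a) and 5(d) give
$$\mathbb P(C\text{ is stuck})\le\exp(-\ell n^{\varepsilon/2}).\tag{7}$$

## 5. Auxiliary calculations

Here we prove Lemma 1, so the weights $\sigma$ are random again. For a light vertex and a color $i$, the probabilities that $i$ is in its list and that the vertex is fixed, ordinary or reserve are, respectively,
$$\frac{1-4p}r,\qquad\frac{2p}r,\qquad\frac{6p}r.\tag{8}$$
Any other vertex is fixed, and has the list $\{i\}$ with probability $1/r$.

*Proof of Lemma 1.* Call $W\subseteq V$ *clean* if (C1)–(C3) hold for the edges contained in $W$. This depends only on the weights in $W$, and subsets of clean sets are clean. Let $Z(W)$ be the probability that $W$ is clean, and put $\xi=n^{-7}$. We show by induction on $|W|$ that
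$$Z(W)\ge(1-\xi)Z(W\setminus x)\quad\text{for all }x\in W.\tag{9}$$
Since $Z(\emptyset)=1$, this gives $Z(V)>0$.

Let $x\in T\subseteq W$, and let $F\ge0$ depend only on the weights in $T$. By independence and the induction hypothesis,
$$\mathbb E\bigl[F\mid W\setminus x\text{ is clean}\bigr]\le\mathbb E[F]\,\frac{Z(W\setminus T)}{Z(W\setminus x)}\le(1-\xi)^{-|T|}\,\mathbb E[F].\tag{10}$$
The factor $(1-\xi)^{-|T|}$ is at most 2 when $|T|\le3n^6$. We condition on $W\setminus x$ being clean, and use (10) to bound the probability of each way in which $W$ can fail to be clean.

*Condition (C1) fails.* The offending edge $e$ contains $x$. It survives in a given color with probability at most $((1+4p)/r)^{|e|}$. By (4) and (10), the edges with $|e|>2n$ contribute at most
$$n^2\max_{m>2n}1.1^{\,n-m}e^{5pm}\le e^{-n/20}.$$
For $|e|\le2n$, let $a$ and $b$ be the numbers of undecided and reserve vertices in $e$, and let $I$ indicate survival in a given color. By (8),
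$$\mathbb E[I\,2^{a}]\le r^{-|e|}(1+12p)^{2n},\qquad \mathbb E[I\,4^{-b}]\le r^{-|e|}(1-p/2)^{\varepsilon n}.$$
By Markov's inequality, the edges with $a>k$ or $b<\ell$ contribute at most
$$2n^2\bigl(2^{-k}e^{24pn}+4^{\ell}e^{-\varepsilon pn/2}\bigr)\le4n^2e^{-\varepsilon pn/7}.$$

*Condition (C1) holds and (C2) fails.* Put $g=5M$. There is a cycle $e_1,\dots,e_s$ of surviving edges with $3\le s\le g$, $x\in e_1$ and all $|e_j|\le2n$. By simplicity, each $e_j$ has at least $|e_j|-g$ vertices in no other edge of the cycle. So a given cycle survives, in some colors, with probability at most
$$\prod_{j=1}^s r^{1-|e_j|}\,r^{g}e^{8pn}.$$
Choose $e_1,v_1,e_2,\dots,e_{s-1},v_{s-1}$ in turn, and then $v_s\in e_1$. There are at most $2n$ choices for each vertex. For each of these edges, the sum of $r^{1-|e|}$ over the choices is at most $n^2$. The last edge is determined by $v_{s-1}$ and $v_s$, and $r^{1-|e_s|}\le r^{1-n}$. Since $g^2=o(n)$ and $gp=o(1)$, the total contribution is at most
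$$2g\bigl(2n^3r^{g}e^{8pn}\bigr)^{g}r^{1-n}\le2^{-n/2}.$$

*Condition (C1) holds and (C3) fails.* Suppose it fails for the light vertex $v$ and the color $i$. Put $\lambda=0$ for the first inequality and $\lambda=\theta$ for the second. The sum in question is $\sum_{v\in e\subseteq W}w(e)$, where
$$w(e)=\prod_{u\in e\setminus v}z(u).$$
Here $z(u)=0$ if $i$ is not in the list of $u$. Otherwise $z(u)$ equals $1$, $(1-\lambda)/2$ or $1/2$, according as $u$ is fixed, ordinary or reserve.

By (8), $\mathbb Ez(u)=(1-p\lambda)/r$ for light $u$, and $\mathbb Ez(u)=1/r$ otherwise. Hence
$$\mu:=\sum_{e\ni v}\mathbb Ew(e)\le(1-p\lambda)^{\varepsilon n-1}(1-3\varepsilon)\ln n .$$
For $\lambda=\theta$ this is at most $n^{-3}$, because $p\theta n=L^2/80$. So in both cases the failing sum exceeds $\mu+n^{-3}$. By (C1), each nonzero term is at most $2^{1-\ell}$ and comes from an edge of size at most $2n$.

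Since $W\setminus x$ is clean, some edge $e_0\subseteq W$ containing both $x$ and $v$ survives in color $i$. Put $h=n^5$. Summing over ordered tuples of distinct edges $e_1,\dots,e_h\subseteq W$ through $v$, of size at most $2n$ and different from $e_0$, we get
$$\sum w(e_1)\cdots w(e_h)\ge\bigl(\mu+n^{-3}-h2^{1-\ell}\bigr)^h\ge\bigl(\mu+\tfrac12n^{-3}\bigr)^h.$$
By simplicity, the sets $e_0,\ e_1\setminus v,\dots,e_h\setminus v$ are pairwise disjoint, so their weights are independent. Apply (10) to the product of $w(e_1)\cdots w(e_h)$ and the indicator that $e_0$ survives in color $i$. Then sum over the tuples, over $e_0\ni x$, over $i$, over light $v\in e_0$ and over $\lambda$. As $\mu\le\ln n$, the contribution is at most
$$8n^3e^{8pn}\Bigl(\frac{\ln n}{\ln n+\frac12n^{-3}}\Bigr)^{h}\le8n^3e^{8pn}\exp\Bigl(-\frac{n^2}{3\ln n}\Bigr).$$

The contributions of all cases add up to less than $\xi$, which proves (9). ∎

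## 6. Proof of Theorem 1

We use the Local Lemma in its symmetric form.

**Lemma 6** (Erdős and Lovász [10]). *Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $D\ge1$ of the others. If $4PD\le1$, then with positive probability none of the events occurs.*

*Proof of Proposition 1.* Take clean weights from Lemma 1 and run Steps 2 and 3. By (C1) and (C3), an undecided vertex lies in at most $L2^k$ clauses. So a clause meets at most $kL2^k\le4^k$ clauses, itself included.

The event that $C$ is stuck is determined by the data within distance $2M+4$ of $C$. It is therefore mutually independent of all but at most $4^{5kM}$ of the other such events. By (7), its probability is at most $\exp(-\varepsilon kn^{\varepsilon/2}/160)$. Since $M=o(n^{\varepsilon/2})$, Lemma 6 applies. Thus with positive probability no clause is stuck, and Claim 1 gives a proper coloring. ∎

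*Proof of Theorem 1.* It suffices to color, for $0<\varepsilon<1/4$, a simple $n$-uniform hypergraph with maximum edge degree at most $(1-4\varepsilon)r^{n-1}n\ln n$. By simplicity, the degree of an edge $e$ equals $\sum_{v\in e}(\deg v-1)$. Hence
$$\sum_{v\in e}K(v)\le(1-4\varepsilon)n\ln n+nr^{1-n}<(1-\varepsilon)(1-3\varepsilon)\,n\ln n .$$
So every edge has at least $\varepsilon n$ light vertices, and (4) holds. Proposition 1 completes the proof. ∎

Corollary 1 follows because the maximum edge degree is at most $n$ times the maximum vertex degree.

## 7. Non-uniform variant: proof of Theorem 2

We use the trimming of Erdős and Lovász [10], applied to each edge size separately. Let $H$ be simple, with all edges of size at least $n$ and with $q=q(H)\le\frac15r^{n-3}\ln^2n$. Let $E_m$ be the set of edges of size $m$, and put $q_m=|E_m|r^{1-m}$.

From each edge of $E_m$ remove a vertex whose degree in $E_m$ is largest. The resulting hypergraph $H'$ is simple and has all edges of size at least $n-1$. Every proper coloring of $H'$ is proper for $H$.

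Suppose a vertex $v$ lies in $d$ trimmed edges of $E_m$. The $d$ vertices removed from these edges are distinct by simplicity, and each has degree at least $d$ in $E_m$. Any two of them lie in at most one common edge, so
$$|E_m|\ge d+(d-1)+\dots+1\ge d^2/2 .$$
Thus $d\le\sqrt{2q_mr^{m-1}}$. By the Cauchy–Schwarz inequality, in $H'$ we have
$$K(v)\le\sum_{m\ge n}\sqrt{2q_m}\;r^{(3-m)/2}\le\Bigl(2q\sum_{m\ge n}r^{3-m}\Bigr)^{1/2}\le\frac2{\sqrt5}\ln n\le0.9\ln(n-1).$$
Similarly, summing over the edges of $H'$,
$$\sum_{e\ni v}r^{1-|e|}\,1.1^{|e|-(n-1)}\le\sqrt{2qr^{3-n}}\,\sum_{j\ge0}\Bigl(\frac{1.1}{\sqrt2}\Bigr)^{j}\le3\ln n\le(n-1)^2 .$$
So $H'$ satisfies the hypotheses of Proposition 1 with $n-1$ in place of $n$ and $\varepsilon=1/30$, all vertices being light. Hence $H$ is $r$-colorable. ∎

## References

[1] D. Achlioptas, A. Coja-Oghlan, "Algorithmic barriers from phase transitions", *Proc. 49th FOCS*, 2008, 793–802.

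[2] M. Akhmejanova, J. Balogh, "Chain method for panchromatic colorings of hypergraphs", arXiv:2008.03827, 2020.

[3] M. Akhmejanova, D. Shabanov, "Coloring hypergraphs with bounded cardinalities of edge intersections", arXiv:1909.00448, 2019.

[4] J. Beck, "On 3-chromatic hypergraphs", *Discrete Math.*, **24**, 1978, 127–137.

[5] D. Cherkashin, J. Kozik, "A note on random greedy coloring of uniform hypergraphs", *Random Struct. Alg.*, **47**:3, 2015, 407–413.

[6] A. Coja-Oghlan, "A better algorithm for random $k$-SAT", *SIAM J. Comput.*, **39**:7, 2010, 2823–2864.

[7] A. Dhawan, A. Methuku, M.-Q. Vo, "List coloring uncrowded hypergraphs at the shattering threshold", arXiv:2606.18048, 2026.

[8] R. Duke, H. Lefmann, V. Rödl, "On uncrowded hypergraphs", *Random Struct. Alg.*, **6**, 1995, 209–212.

[9] L. Duraj, G. Gutowski, J. Kozik, "A note on two-colorability of nonuniform hypergraphs", *Proc. 45th ICALP*, 2018.

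[10] P. Erdős, L. Lovász, "Problems and results on 3-chromatic hypergraphs and some related questions", *Infinite and Finite Sets*, Colloq. Math. Soc. J. Bolyai, **10**, 1975, 609–627.

[11] A. Frieze, D. Mubayi, "Coloring simple hypergraphs", *J. Combin. Theory Ser. B*, **103**:6, 2013, 767–794.

[12] D. Harris, A. Srinivasan, "The Moser–Tardos framework with partial resampling", *J. ACM*, **66**:5, 2019.

[13] A. Kostochka, M. Kumbhat, "Coloring uniform hypergraphs with few edges", *Random Struct. Alg.*, **35**:3, 2009, 348–368.

[14] A. Kostochka, V. Rödl, "Constructions of sparse uniform hypergraphs with high chromatic number", *Random Struct. Alg.*, **36**:1, 2010, 46–56.

[15] J. Kozik, "Multipass greedy coloring of simple uniform hypergraphs", *Random Struct. Alg.*, **48**:1, 2016, 125–146.

[16] J. Kozik, D. Shabanov, "Improved algorithms for colorings of simple hypergraphs and applications", *J. Combin. Theory Ser. B*, **116**, 2016, 312–332.

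[17] M. Molloy, B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.

[18] A. Pluhár, "Greedy colorings of uniform hypergraphs", *Random Struct. Alg.*, **35**:2, 2009, 216–221.

[19] J. Radhakrishnan, A. Srinivasan, "Improved bounds and algorithms for hypergraph 2-coloring", *Random Struct. Alg.*, **16**:1, 2000, 4–32.

[20] M. Rosenfeld, "Another approach to non-repetitive colorings of graphs of bounded degree", *Electron. J. Combin.*, **27**:3, 2020.

[21] G. Ryn, J. Kozik, "Property B for random non-uniform hypergraphs", arXiv:2610.07379, 2026.

[22] D. Shabanov, "Around Erdős–Lovász problem on colorings of non-uniform hypergraphs", *Discrete Math.*, **338**:11, 2015, 1976–1981.

[23] Z. Szabó, "An application of Lovász' local lemma — a new lower bound for the van der Waerden number", *Random Struct. Alg.*, **1**:3, 1990, 343–360.
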